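\documentclass[pra,aps,twocolumn,amssymb,amsmath]{revtex4-1}
\begin{document}

\title{After the Corkscrew: Long-Time Angular Momentum Transport between Merging Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a rotating Bose-Einstein condensate merges axially with a static one, simulations show that a helical soliton initially transfers angular momentum at a constant rate without advection. Whether such transport survives the ensuing turbulence has been unknown. We prove from the three-dimensional Gross-Pitaevskii equation that, for a centered vortex in a wide cylinder of any length, it does not. At equal pressures the angular momentum transferred grows at most as $\sqrt t$. At a small pressure difference $\Delta p$ a constant rate returns, but it is advective, and we determine it exactly to first order in $\Delta p$. The two condensates thus behave as immiscible fluids, although they consist of identical atoms. For arbitrary vortex configurations we obtain a speed limit on the transport.
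\end{abstract}
\maketitle

Two ordinary fluids that touch while rotating at different rates end up sharing their angular momentum. A Bose-Einstein condensate (BEC) at zero temperature has no viscosity to bring this about. It does support solitons, vortices and turbulence, and one may ask whether these can do the same job over long times and distances.

Kanai, Guo, Tsubota and Jin \cite{Kanai20} simulated the axial merger of a rotating and a static cylindrical BEC. They found a corkscrew-shaped soliton whose torque transfers angular momentum, at early times, at a constant rate proportional to the initial angular momentum density. The soliton then decays into turbulence, for which they gave no transport law. Related studies are numerical and planar \cite{Kanai18,Merged24}. Vortex fronts entering a vortex-free region have been observed in $^3$He-B \cite{Eltsov}. In a filament model, Sonin and Nemirovskii \cite{Sonin} found a rigidly rotating front when the Gibbs potentials on its two sides agree, and argued that it needs friction to advance. We borrow their coexistence condition. Their near-equilibrium analysis does not cover a merger, which releases far more energy than such a front contains.

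In this paper we treat the geometry of Ref.~\cite{Kanai20} at all times, with no assumption on the solitons or vortices that form. We show that the torque is controlled by a Gibbs energy of which the merger supplies only a finite amount. It follows that the torque cannot sustain a constant rate, and that the long-time rate is set by acoustics.

\textbf{Theoretical method:} In units where $\hbar$, the atomic mass and the coupling constant equal one, the Gross-Pitaevskii equation is
\begin{equation}
i\psi_t=-\tfrac12\nabla^2\psi+|\psi|^2\psi
\end{equation}
in the cylinder $r<R$, $|z|<H$, with $\psi=0$ on the wall. We allow any weak solution whose energy never exceeds its initial value. Such solutions exist for all time by the Galerkin method.

Inner products and norms refer to a cross section. With $\hat L=-i\partial_\theta$ and $\hat p=-i\partial_z$, define
\begin{gather*}
n=\|\psi\|^2,\quad \ell=\langle\psi,\hat L\psi\rangle,\quad j={\rm Re}\langle\psi,\hat p\psi\rangle,\\
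J={\rm Re}\langle\hat L\psi,\hat p\psi\rangle,\quad k=\|\psi_z\|^2,\quad \Pi=\tfrac12\!\int|\psi|^4,
\end{gather*}
and $e=\frac12\|\nabla_\perp\psi\|^2+\Pi$. The balance laws are
\begin{gather}
n_t+j_z=0,\qquad \ell_t+J_z=0,\nonumber\\
j_t+(k+\Pi-\tfrac14n_{zz})_z=0.\label{laws}
\end{gather}
The fluxes $j$ and $J$ carry nothing through the end caps. For weak solutions these laws follow by smoothing in $\theta$ or $z$, which commutes with $\nabla^2$; the limit exists because $|\psi|^2\psi\in L^2$.

Subtracting advection by the mean axial flow from $J$ leaves the torque on a cross section. For every real $v$,
\begin{equation}
\mathcal T=J-\frac{\ell j}{n}={\rm Re}\big\langle(\hat L-\ell/n)\psi,(\hat p-v)\psi\big\rangle.\label{cov}
\end{equation}
The torque is therefore a covariance, and it is limited by the variance $W=\min_\lambda\|(\hat L-\lambda)\psi\|^2$.

For $m=0,1$, let $u_m=f_m(r)e^{im\theta}$ minimize $e-\mu n$ among functions of this form, with minimum $-P_m(\mu)$. These are the static and rotating phases, and $P_m=\Pi(u_m)$ is the pressure integrated over the section. At pressure $p$, phase $m$ has chemical potential $\mu_m=P_m^{-1}(p)$, line density $n_m=P_m'$ and sound speed $c_m=(P_m'/P_m'')^{1/2}$. Put $\Omega=\mu_1-\mu_0$ and
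\begin{equation}
G_p=e-\mu_0(p)\,n-\Omega(p)\,\ell+p.
\end{equation}
This Gibbs energy vanishes on both phases. The following inequality, proved in Appendix B, shows that superposing them costs energy.

\emph{Proposition.} There is $R_0$ such that for $R\ge R_0$, $\frac12\le\mu_0(p)\le2$, $0\le s\le R^{-2}$ and every $u\in H_0^1$ on the disk,
\begin{equation}
G_p-s(\ell-n)\ge\kappa W,\qquad \kappa=R^{-2}(\ln R)^{-4}.\label{gap}
\end{equation}
Moreover, the squared $H^1$ distance from $u$ to the set $\{e^{i\phi}u_0,e^{i\phi}u_1:\phi\in\mathbb R\}$ is at most $C_RG_p$.

Below, $R\ge R_0$ unless stated otherwise. The letter $C$ denotes absolute constants, $C_R$ denotes constants depending only on $R$, and $x_+=\max(x,0)$.

We label atoms by the mass coordinate
\[
\sigma(z,t)=\int_{-H}^zn(z',t)\,dz'-\int_{-H}^0n(z',0)\,dz',
\]
so that $\sigma_z=n$ and $\sigma_t=-j$. The net number that has crossed $z=0$ is $\Delta N=-\sigma(0,t)$. The total angular momentum displaced by anything other than the mean flow is
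\[
\mathcal M(t)=\int\big|\ell-n\mathbf 1_{\sigma<0}\big|\,dz.
\]
The angular momentum $L_+=\int_0^H\ell\,dz$ of the upper half then satisfies
\begin{equation}
|L_+-(\Delta N)_+|\le\mathcal M.\label{split}
\end{equation}

Initially the lower half is in the rotating phase at pressure $p_1$, and the upper half is static at pressure $p_0$. We scale lengths so that $\mu_0(p_0)=1$ and write $\Delta p=p_1-p_0$. Precisely, we assume at $t=0$ that
\begin{equation}
\int_{z<0}\!G_{p_1}dz+\int_{z>0}\!G_{p_0}dz+\int\frac k2\,dz+\mathcal M\le E_0\label{init}
\end{equation}
for some $E_0\ge1$, which need not be small.

\textbf{Experimental relevance:} Suppose each half is relaxed at fixed winding number behind an impenetrable barrier a few healing lengths thick. Cutting off $u_m$ at the barrier and the end caps gives a trial state, so Eq.~(\ref{init}) holds with $E_0=O(R^2)$ for every length $H$. The difference $\Delta p$ is tuned through the two atom numbers. Preparing both halves at one chemical potential gives $|\Delta p|=O(\ln R)$, the vortex energy per unit length. Our unit of length is $\sqrt2$ times the healing length of Ref.~\cite{Kanai20}.

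\textbf{Analytical results:} We first show that the two condensates do not mix.

\emph{Theorem 1.} If $|\Delta p|\le\sqrt R$, then for all $H$ and $t\ge0$,
\begin{multline}
\mathcal M+|\Delta N|+|L_+|\le C\big[R^2E_0+R^{3/2}\ln R\,\sqrt{E_0t}\\
+R^{1/2}(\ln R)^{3/2}|\Delta p|\,t\big].\label{thm1}
\end{multline}

At equal pressures the mean rate $L_+/t$ thus tends to zero, uniformly in the length of the rotating reservoir. At equal chemical potentials it is eventually $O(R^{1/2}\ln^{5/2}R)$. For comparison, transporting the initial density $\ell\simeq\pi R^2$ at a fixed fraction of the sound speed would give a rate of order $R^2$.

The mechanism is contained in one estimate. Fix a time $T$ and any comparison fields $p(z,t)$, $v(z,t)$ with $|p-p_0|\le R$ and $|v|\le1$. Define the relative energy \cite{Dafermos}
\[
h=G_p+\tfrac12\|(\hat p-v)\psi\|^2,\qquad F=\sup_{0\le t\le T}\int h\,dz.
\]
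Equations (\ref{cov}) and (\ref{gap}) give $|\mathcal T|\le h/\sqrt{2\kappa}$. Unlike the mass current, the torque is thus of second order in the departure from either phase.

\emph{Lemma.} For any such comparison fields,
\begin{equation}
\mathcal M(T)\le C\big[\mathcal M(0)+R^{3/2}\ln R\,\sqrt{TF}+R^2F\big].\label{lemma}
\end{equation}

\emph{Proof.} Extend $\sigma,n,\ell,h$ to $-T\le t\le2T$ by freezing them outside $[0,T]$, with $j=J=0$ there. Set the densities and fluxes to zero for $|z|>H$.

We want to test Eq.~(\ref{laws}) with a function of $\sigma$, but $\sigma$ need not be Lipschitz. We therefore use Lipschitz truncation \cite{AF}: on a strip, a function with gradient bounded by $\lambda+g$, $g\in L^1$, agrees with a $C\lambda$-Lipschitz function outside a set of area $C\|g\|_{L^1}/\lambda$. By Eq.~(\ref{crude}) of Appendix A, there is a $CR^2$-Lipschitz function $y$ equal to $\sigma$ outside a set $B$ with
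\[
|B|\le CTF/R^2,\qquad \iint_B(|\ell|+|J|)\le CRTF.
\]
Almost everywhere off $B$ we have $n=y_z\le CR^2$ and $y_t\ell+y_zJ=n\mathcal T$.

Let $\chi(y)=\min(1,y_+/D)$ with $D>0$. Let $\varrho(t)$ equal one on $[0,T]$ and fall linearly to zero at $-T$ and $2T$. Testing $\ell_t+J_z=0$ with $\varrho\chi(y)$ gives
\[
\Big|\Big[\int\chi(\sigma)\ell\,dz\Big]_0^T\Big|\le\frac{CR^2\kappa^{-1/2}TF}{D}+CRF.
\]
The layer $0<\sigma<D$ holds at most $D$ atoms. By Eq.~(\ref{range}), $\ell$ leaves the interval $[0,n]$ by at most $2R^2h$. Hence
\[
\int_{\sigma\ge0}|\ell|\,dz\le\int\chi(\sigma)\ell\,dz+D+CR^2F.
\]
Finally, $\int(\ell-n\mathbf 1_{\sigma<0})dz$ is conserved. Together with Eq.~(\ref{range}), this bounds $\int_{\sigma<0}|\ell-n|\,dz$ by the same expression plus $\mathcal M(0)$. Choose $D=R\kappa^{-1/4}\sqrt{TF}$. $\square$

It remains to control $F$ and $\Delta N$. The relative compression is
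\[
\vartheta=-\partial_pG_p=\frac{n-\ell}{n_0(p)}+\frac{\ell}{n_1(p)}-1.
\]
If $v$ vanishes near the end caps, the energy inequality and Eq.~(\ref{laws}) give $[\int h\,dz]_0^t\le-\int_0^t\!\int\mathcal R\,dz\,dt'$, where
\begin{multline}
\mathcal R=v_t(j-nv)+v_z(k+\Pi-vj)+\tfrac14v_{zz}n_z\\
+p_t\vartheta+p_z\Big(\frac{j-J}{n_0(p)}+\frac J{n_1(p)}\Big).\label{rel}
\end{multline}

For $\Delta N$ we work on the side that the other fluid has not entered. Take $m=0$ and the side $z>0$ if $\Delta N(T)\le0$, and otherwise take $m=1$ and the side $z<0$. Continuity gives
\begin{equation}
\Delta N(T)=(-1)^m\!\int\!\Big(1-\frac{|z|}T\Big)[n]_0^T\,dz+\frac1T\int_0^T\!\!\!\int j\,dz\,dt,\label{mass}
\end{equation}
with both integrals over $|z|<T$ on that side. There
\begin{equation}
n=n_m(p)(1+\vartheta)+O(|\ell-mn|).\label{dens}
\end{equation}
At both $t=0$ and $t=T$, the last term integrates to $O(\mathcal M)$.

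\emph{Proof of Theorem 1.} Take $v=0$. Let $p(z)$ equal $p_1$ for $z<-T$ and $p_0$ for $z>T$, and be linear in between. By Eq.~(\ref{theta}), initially $\int h\,dz\le C(E_0+\Delta p^2T/R^2)$. Equations (\ref{rel}) and (\ref{flux}) bound its increase by
\[
C|\Delta p|R^{-1}\sqrt{\ln R}\,\big(\sqrt{TF}+F\big).
\]
Therefore $F\le C(E_0+\Delta p^2TR^{-2}\ln R)$, and the Lemma gives the bound on $\mathcal M$. Equations (\ref{mass}), (\ref{dens}), (\ref{flux}) and (\ref{theta}) give
\[
|\Delta N|\le C\big[\mathcal M(0)+\mathcal M(T)+R\sqrt{TF}+RF\big].
\]
Equation (\ref{split}) then bounds $L_+$. $\square$

We next determine the rate that replaces the corkscrew rate. From here on, $u_m$, $n_m$ and $c_m$ without an argument are evaluated at $p_0$.

\emph{Theorem 2.} There is $\delta_R>0$ such that for $|\Delta p|\le\delta_R$ and $0\le t\le H/2$,
\begin{equation}
|L_+(t)-\Gamma t|+\mathcal M(t)\le C_R\big(E_0+\sqrt{E_0t}+|\Delta p|^{7/6}t\big),\label{thm2}
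\end{equation}
where
\begin{equation}
\Gamma=\frac{n_1(\Delta p)_+}{n_0c_0+n_1c_1}.\label{rate}
\end{equation}

In a long cylinder, $\Gamma$ is thus the exact late-time rate to first order in $\Delta p$. It does not depend on the barrier or on the energy released. Since $\mathcal M$ belongs to the error, the transfer is purely advective at this order. For large $R$, in laboratory units, $\Gamma\simeq\hbar(\Delta p)_+/2Mc$, where $M$ is the atomic mass and $c$ the bulk sound speed.

\emph{Proof.} Put $\delta=|\Delta p|$. In this proof $O$ and $\lesssim$ hide constants depending on $R$. If $\delta^2T\le E_0$, the claim at time $T$ follows from Theorem 1, so assume $\delta^2T>E_0$.

We compare $\psi$ with two outgoing sound fronts. Let $V=\Delta p/(n_0c_0+n_1c_1)$ and $w=\delta^{1/3}T$. Let $g$ decrease smoothly from one on $(-\infty,1]$ to zero on $[2,\infty)$. With $m=0$ for $z>0$ and $m=1$ for $z<0$, set
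\[
v=Vg\Big(\frac{|z|-c_mt}{w}\Big),\qquad p=p_m+(-1)^mn_mc_mv.
\]
These fields are constant near $z=0$, and $v$ vanishes near the end caps. On each side,
\begin{equation}
n_mv_t+p_z=0,\qquad p_t+n_mc_m^2v_z=0.\label{ac}
\end{equation}

The difficulty is that radial oscillations also change $\Pi$ at first order. To remove them, define
\[
Y_m=\frac{2c_m^2}{n_m}\,{\rm Im}\big(\langle\psi,u_m\rangle\langle\partial_\mu u_m,\psi\rangle\big).
\]
Then $\partial_tY_m+\partial_zK_m=\Sigma_m$, where $|K_m|\lesssim\sqrt{nk}$ and $\Sigma_m$ is the derivative of $Y_m$ along the two-dimensional flow. The functional $\Sigma_m$ is a phase-invariant polynomial on $H_0^1$. It is $O(1+G_p)$ and vanishes at $u_0$ and $u_1$.

Near $u_m$, write the $e^{im\theta}$ component of $\psi$ as $f_m+a+ib$. To first order, $Y_m=\langle2c_m^2\partial_\mu f_m-f_m,b\rangle$, and the two-dimensional flow gives $b_t=-\mathcal La$ up to a rotation of the overall phase. The operator $\mathcal L$ of Appendix A obeys $\mathcal Lf_m=2f_m^3$ and $\mathcal L\partial_\mu f_m=f_m$. So the linear part of $\Sigma_m$ is $2\langle f_m^3-c_m^2f_m,a\rangle$, which is also the linear part of $\Pi-c_m^2n$.

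By the Proposition, a section on which $h$ is below a small constant lies within $O(\sqrt h+\delta)$ of exactly one phase. Call it misplaced if that phase belongs to the other side of $z=0$. On a misplaced section $|\ell-n\mathbf 1_{z<0}|\gtrsim1$. By Theorem 1, the total length of these sections is therefore at most some $S\lesssim\delta T$ at all times up to $T$.

On every other section of side $m$, the following hold up to errors $O(h+\delta^2)$:
\begin{gather*}
\Pi=p_0+c_m^2(n-n_m)+\Sigma_m,\\
n_m\vartheta=n-n_m-(p-p_0)/c_m^2,\\
J=mj,\qquad k=\delta\, j=0,\qquad nv=n_mv.
\end{gather*}
For small $h$ these are Taylor expansions. Otherwise every term is $O(h)$. Inserting them and Eq.~(\ref{ac}) into Eq.~(\ref{rel}) gives
\[
\mathcal R=(pv)_z+v_z\Sigma_m+\tfrac14v_{zz}n_z+O\big(|v_z|(h+\delta^2)\big).
\]
On misplaced sections there is an additional error $O(|v_z|(\sqrt h+\delta))$.

The first term integrates to zero. In the second we substitute $\Sigma_m=\partial_tY_m+\partial_zK_m$ and integrate by parts. Each of $Y_m$, $K_m$ and $n_z$ is $O(\sqrt h+\delta+h)$, and the fronts have width $w$. Hence
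\begin{multline*}
F\lesssim E_0+\delta^2w+\frac{\delta T}{w}\big(F+\delta^2w+\sqrt{SF}+\delta S\big)\\
+\frac{\delta T}{w^2}\big(\sqrt{wF}+\delta w+F\big).
\end{multline*}
Since $\delta T/w=\delta^{2/3}$ and $w\ge1$, we obtain $F\lesssim E_0+\delta^{7/3}T$ for small $\delta$. The Lemma now gives the bound on $\mathcal M$.

In Eq.~(\ref{mass}), replace $n$ by $n_m+(p-p_0)/c_m^2$ and $j$ by $n_mv$. By Eq.~(\ref{dens}), the error is
\[
O\big(E_0+\mathcal M(T)+\sqrt{TF}+F+\delta^2T\big).
\]
The substituted pair satisfies the continuity equation, with flux $n_mV$ at $z=0$. So $\Delta N=n_mVT$ within this error, where $m=1$ exactly when $\Delta N>0$. In either case $(\Delta N)_+=n_1V_+T$ within the same error, and Eq.~(\ref{split}) finishes the proof. $\square$

Reference~\cite{Kanai20} also considered several vortices and off-center ones. For these a weaker statement holds, at every radius.

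\emph{Theorem 3.} Consider any initial state with total energy $E$ and atom number $N$. For any $\mu$ with $P_0(\mu)>0$, put $E_{\rm ex}=E-\mu N+2HP_0(\mu)$. Then
\begin{equation}
\Big|\frac d{dt}\int z\ell\,dz\Big|\le RE_{\rm ex}.
\end{equation}

\emph{Proof.} The derivative equals $\int J\,dz$, and $|J|\le R(\|\hat L\psi\|^2/2R^2+k/2)$. Apply Eq.~(\ref{LM}) and the energy inequality. $\square$

A fixed number of like-signed vortices in the bulk of the lower half has $E_{\rm ex}=O(R^2+H\ln R)$ and total angular momentum of order $R^2H$. The centroid of the angular momentum then moves at speed $O(R/H+R^{-1}\ln R)$. For $H\gg R\gg1$, sharing it evenly therefore takes many sound-crossing times.

In summary, the torque found in Ref.~\cite{Kanai20} cannot sustain a constant transfer rate from a singly quantized vortex state to a static BEC at the same pressure. At long times the two states act as immiscible fluids, and a small pressure difference moves angular momentum at the rate (\ref{rate}). These results are consistent with the early-time simulations, whose rate we have not computed. Our $R_0$ and $\delta_R$ are not explicit, so we do not assert that Theorems 1 and 2 cover the particular parameters simulated there. Whether the $\sqrt t$ bound is attained remains open, as does the exact rate for several vortices.

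\appendix
\section{Elementary estimates}

The profile $f_m>0$ is unique, because the functional is strictly convex in $f_m^2$, and $f_m^2\le\mu$ by the maximum principle. A trial function gives $P_m\simeq\pi R^2\mu^2/2$, and hence $n_m\simeq\pi R^2\mu$. Let
\[
\mathcal L=-\tfrac12\nabla_\perp^2+m^2/2r^2+3f_m^2-\mu.
\]
The operator $\mathcal L-2f_m^2$ annihilates the positive function $f_m$, so $\mathcal L\ge2f_m^2$. Thus $f_m$ is smooth in $\mu$, $\mathcal L\partial_\mu f_m=f_m$, and
\[
n_m/\mu\le P_m''=2\langle f_m,\mathcal L^{-1}f_m\rangle\le\pi R^2.
\]
The lower bound is the Cauchy-Schwarz inequality. It follows that $c_m^2\simeq\mu$ and $|\mu_m''(p)|\le CR^{-4}$. The centrifugal term gives $\Omega\ge1/2R^2$, and the trial state in Appendix B gives $\Omega\le CR^{-2}\ln R$.

The standard splitting \cite{LM} reads
\begin{align}
e-\mu n+P_0&=\tfrac12\!\int\! \big[f_0^2|\nabla(u/f_0)|^2+(|u|^2-f_0^2)^2\big]\nonumber\\
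&\ge\|\hat Lu\|^2/2R^2.\label{LM}
\end{align}
In particular $G_p\ge-\Omega\ell$. Combined with Eq.~(\ref{gap}), this gives
\begin{equation}
-2R^2G_p\le\ell\le n+R^2G_p.\label{range}
\end{equation}
From $|\ell|\le R\sqrt n\|\nabla u\|$ we get $G_p\ge\frac14\|\nabla u\|^2+n^2/2\pi R^2-3n$. Therefore
\begin{equation}
n+|j|+R^{-1}(|\ell|+|J|)\le C(R^2+h).\label{crude}
\end{equation}
Equations (\ref{LM})--(\ref{crude}) give $\|\hat L\psi\|^2\le CR^2(1+h)\ln R$. For $v=0$, the Cauchy-Schwarz inequality then yields
\begin{equation}
|j|+|J|/\sqrt{\ln R}\le CR(\sqrt h+h).\label{flux}
\end{equation}
For $|x|\le R$, Taylor's formula gives
\[
0\le G_{p+x}\le G_p-x\vartheta+Cx^2(1+G_p)/R^2.
\]
Taking $x=\pm R\sqrt{G_p/(1+G_p)}$ proves the first of the following bounds, which in turn gives the second:
\begin{equation}
|\vartheta|\le\frac CR\big(\sqrt{G_p}+G_p\big),\quad G_{p+x}\le C\Big(G_p+\frac{x^2}{R^2}\Big).\label{theta}
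\end{equation}

\section{Proof of the Proposition}

We show that every minimizer of $G_p-s(\ell-n)-\kappa W$ has the form $f(r)e^{im\theta}$ with $m\in\{0,1\}$. On such states $W=0$ and $G_p-s(\ell-n)\ge0$, so Eq.~(\ref{gap}) follows. Counting vortices near the first critical rotation is classical \cite{Serfaty,IM}. Here we need exact symmetry in the presence of the term $-\kappa W$. Notation introduced in this appendix is local to it.

Write $E_\varepsilon(v)=\int[\frac12|\nabla v|^2+(1-|v|^2)^2/4\varepsilon^2]$, $\Lambda=|\ln\varepsilon|$, $\mathbf j(v)={\rm Im}(\bar v\nabla v)$ and $\mathcal Jv=\frac12{\rm curl}\,\mathbf j(v)$. Let $V_1$ be the radial degree-one vortex in the plane at $\varepsilon=1$. Its energy in the disk $B_\rho$ is $\pi\ln\rho+\gamma+o(1)$ as $\rho\to\infty$. We use four published results. Jacobians are compared in the dual of the Lipschitz functions that vanish on the boundary.

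(a) If $E_\varepsilon(v)\le C\Lambda^2$, there are disjoint disks of total radius $\Lambda^{-10}$ that cover $\{||v|-1|\ge\frac12\}$, apart from an $\varepsilon$-layer at the boundary. They have centers $a_i$ and degrees $d_i$, set to zero for disks meeting that layer. They carry energy at least $\pi\sum|d_i|(\Lambda-C\ln\Lambda)$, and $\mathcal Jv-\pi\sum d_i\delta_{a_i}=O(\Lambda^{-8})$ (Ref.~\cite{SS}, Theorems 4.1 and 6.1).

(b) If $\mathcal Jv\to\pi d\delta_0$ in $B_\rho$ with $d\ge1$, and $E_\varepsilon\le\pi d\Lambda+C$, then $d=1$. If $\mathcal Jv\to\pi\delta_0$, then $E_\varepsilon(v;B_\rho)\ge\pi\ln(\rho/\varepsilon)+\gamma-o(1)$ \cite{AP}.

(c) Up to translation, phase and conjugation, $V_1$ is the only nonconstant entire solution that minimizes $E_1$ against compactly supported changes \cite{Mironescu}. Its potential energy is $\pi/2$ \cite{BMR}.

(d) Consider perturbations $\varphi$ for which $|\nabla\varphi|^2+(1-|V_1|^2)|\varphi|^2+({\rm Re}\,\bar V_1\varphi)^2$ is integrable. On these the Hessian at $V_1$ is nonnegative, with kernel spanned by $\partial_1V_1$ and $\partial_2V_1$ \cite{DFK}.

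\emph{Step 1: rescaling.} Put $\mu=\mu_0-s$, $\varepsilon=1/(R\sqrt{2\mu})$, $\omega=(\Omega+s)R^2$ and $\kappa'=\kappa R^2=O(\Lambda^{-4})$. Write $u=\sqrt\mu\,U(x/R)$ and $U=\eta v$, where $\eta$ is the rescaled $f_0$. The function $\eta$ decreases in $r$, and $1-\eta$ is exponentially small in $(1-r)/\varepsilon$. By Eq.~(\ref{LM}), we must minimize $I-\kappa'W$ on the unit disk, where
\[
I=\mathcal E-\omega\ell,\quad \mathcal E=\int\Big[\frac{\eta^2}2|\nabla v|^2+\frac{\eta^4(1-|v|^2)^2}{4\varepsilon^2}\Big].
\]
The trial state $v_*=V_1(x/\varepsilon)$ has $\mathcal E\le\pi\Lambda+\gamma+o(1)$ and $\ell=\pi+O(\varepsilon)$. At $s=0$ we have $I(v_*)\ge0$ by the definition of $\Omega$. Hence $\omega\le\Lambda+C$ for all allowed $s$.

A minimizer exists by the direct method. It suffices to treat a sequence $\varepsilon\to0$, passing to subsequences freely. We have $W\le2\mathcal E$, $\ell^2\le2n\mathcal E$ and $n\le\pi+C\varepsilon\sqrt{\mathcal E}$. Comparison with $v=1$ then gives $\mathcal E\le C\Lambda^2$. So $\kappa'W\to0$ and
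\begin{equation}
I(v)\le\inf I+o(1)\le o(1).\label{almost}
\end{equation}

\emph{Step 2: the total degree is at most one.} With $\Xi(r)=\int_r^1\eta^2r'dr'$ we have $\ell=2\int\Xi\,\mathcal Jv$. Let $r_*=1-\Lambda^{-4}$. Since $\min(\Xi,\Xi(r_*))\le\Lambda^{-4}\eta^2$, replacing $\Xi$ by $(\Xi-\Xi(r_*))_+$ changes $\ell$ by $O(\Lambda^{-2})$. On $B_{r_*}$ the weight $\eta$ equals one up to a negligible error, so (a) gives
\[
\ell\le\pi\sum_{d_i>0}d_i(1-|a_i|^2)+O(\Lambda^{-2}).
\]
Let $d=\sum|d_i|$, and let $\mathcal E_{\rm out}$ be the energy outside the disks. Equation (\ref{almost}) implies
\begin{equation}
\Lambda\Big(\sum_{d_i<0}|d_i|+\sum_{d_i>0}d_i|a_i|^2\Big)+\mathcal E_{\rm out}\le Cd\ln\Lambda+o(1).\label{count}
\end{equation}

Suppose $d\ge1$. Then all but a fraction $o(1)$ of the degree is positive and lies in $r<\frac12\Lambda^{-1/4}$. Test $\mathcal Jv$ with $\min(\ln\frac1{2r},\frac14\ln\Lambda)_+$ and integrate by parts. The disks contribute $o(1)$ to the resulting integral of $\mathbf j$, by H\"older's inequality. We obtain
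\[
d\ln\Lambda\le C\sqrt{\mathcal E_{\rm out}\ln\Lambda}+o(1)\le C\sqrt d\,\ln\Lambda.
\]
So $d$ is bounded, and Eq.~(\ref{count}) gives $\mathcal Jv\to\pi d\delta_0$. Also $\mathcal E\le\omega\ell+o(1)\le\pi d\Lambda+C$, so $d=1$ by (b).

If $d=0$, then $\mathcal E\to0$. If $d=1$, comparison with $v_*$ gives $\mathcal E\le\pi\Lambda+\gamma+o(1)$. In that case (b) shows that $\omega\ge\Lambda-C$, and that the energy outside $B_\rho$ is at most $\pi\ln(1/\rho)+o(1)$ for each $\rho<1$.

Following an idea of Struwe \cite{Struwe}, we also apply (b) with $\lambda\varepsilon$ in place of $\varepsilon$, where $\lambda>1$. The potential part of $\mathcal E$ then obeys $(1-\lambda^{-2})\mathcal E_{\rm pot}\le\pi\ln(\lambda/\rho)+o(1)$. Letting $\rho\to1$ and then $\lambda\to1$ gives
\begin{equation}
\limsup\mathcal E_{\rm pot}\le\pi/2.\label{pot}
\end{equation}

\emph{Step 3: there is at most one core.} Let $q=\ell/n$, which is bounded. Then $U$ is a critical point of the rotation-invariant functional $I_q=I-\kappa'\|(\hat L-q)U\|^2$:
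\[
-{\rm div}(A\nabla U)+2i\omega'\partial_\theta U-2\kappa'q^2U=\varepsilon^{-2}(1-|U|^2)U.
\]
Here $A=1-2\kappa'x^\perp\!\otimes x^\perp$ and $\omega'=\omega-2\kappa'q$. By the maximum principle and elliptic estimates, blow-ups of $U$ at scale $\varepsilon$ converge smoothly along subsequences, up to the wall.

Within $O(\varepsilon)$ of the wall, the energy $\mathcal E$ tends to zero by Step 2. The limit of $U$ there is a constant phase times the limit of $\eta$. The latter vanishes only to first order, so $|v|\to1$ and $\varepsilon\nabla v\to0$ there.

Interior limits are minimizing, by Eq.~(\ref{almost}) and $\varepsilon\omega\to0$. By (c) and Eq.~(\ref{pot}), two nonconstant limits cannot occur at a separation much larger than $\varepsilon$. If $d=1$, then $v$ has a zero $x_\varepsilon\to0$, and the blow-up there is $V_1$ after a change of phase. Moreover $|v|\to1$ and $\varepsilon\nabla v\to0$ uniformly as $|x-x_\varepsilon|/\varepsilon\to\infty$. If $d=0$, these two limits hold on the whole disk.

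\emph{Step 4: coercivity apart from symmetries.} Let $Q$ be the Hessian of $I_q$ at $U$. Outside the core $\mathcal C=B(x_\varepsilon,K\varepsilon)$, write a perturbation as $\varphi=Uw$ with $w=\alpha+i\beta$. By the equation for $U$, the outer part of $Q$ is
\begin{equation}
\int\Big[|U|^2A\nabla w\cdot\nabla\bar w+4\alpha\,\mathbf k\cdot\nabla\beta+\frac{2|U|^4\alpha^2}{\varepsilon^2}\Big]\label{outer}
\end{equation}
plus a boundary term $O(\varepsilon^{-1}\oint_{\partial\mathcal C}|\varphi|^2)$. Here $\mathbf k=A\mathbf j(U)-\omega'x^\perp|U|^2$ is divergence free.

Fix $K$ so large that $\varepsilon|\mathbf k|/|U|^2$ is small outside $\mathcal C$. Then (\ref{outer}) is at least $c\int|U|^2(|\nabla w|^2+\alpha^2/\varepsilon^2)$ with $c>0$. In the wall layer this uses the elementary inequality $\int_0^1y^2\alpha^2\le C(\int_0^2y^2\alpha_y^2+\int_1^2\alpha^2)$. If $d=0$, there is no core, and $Q$ is positive except on $\mathbb RiU$.

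For $d=1$, define
\begin{multline*}
\|\varphi\|_*^2=\int_{B(x_\varepsilon,2K\varepsilon)}\big(|\nabla\varphi|^2+|\varphi|^2/\varepsilon^2\big)\\
+\int_{\mathcal C^c}|U|^2\big(|\nabla w|^2+\alpha^2/\varepsilon^2\big).
\end{multline*}
We claim that $Q(\varphi)\ge c\|\varphi\|_*^2$ whenever $\varphi$ is orthogonal to $\partial_1U$, $\partial_2U$ and $iU$ in the real $L^2$ product on $B(x_\varepsilon,\varepsilon)$.

If not, take such $\varphi$ with $\|\varphi\|_*=1$ and $Q(\varphi)\le o(1)$. The outer bound and the trace inequality keep $\varepsilon^{-2}\int_{B(x_\varepsilon,2K\varepsilon)}|\varphi|^2$ away from zero. So the blow-ups of $\varphi$ have a weak limit $V_1w\ne0$. The limiting form is nonpositive on it, by lower semicontinuity.

In that form the angular mean $w_0(r)$ of $w$ decouples and contributes $\int[|V_1|^2|w_0'|^2+2|V_1|^4({\rm Re}\,w_0)^2]$. The remainder lies in the space of (d), by Wirtinger's inequality on circles. Hence the limit is a real combination of $iV_1$, $\partial_1V_1$ and $\partial_2V_1$. This contradicts orthogonality and proves the claim.

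\emph{Step 5: rotation pins the core.} For $b\in\mathbb R^2$, let $X=\zeta(r)b$, where the smooth cutoff $\zeta$ equals one for $r<\frac13$ and zero for $r>\frac23$. Put $Z_b=X\cdot\nabla U$. Integration by parts turns $\mathcal S(u)=I_q'(u)[X\cdot\nabla u]$ into
\begin{multline*}
\mathcal S(u)=\int\mathsf M\nabla u\cdot\nabla\bar u-2\omega'\!\int(x\cdot X)\mathcal Ju\\
-\int\Big[\frac{(1-|u|^2)^2}{4\varepsilon^2}-\kappa'q^2|u|^2\Big]{\rm div}X.
\end{multline*}
The real symmetric matrix $\mathsf M$ is supported in $r\le\frac23$. In $C^1$ it is $O(|b|)$, and it is $O(\kappa'|b|)$ for $r<\frac13$. Since $U$ is critical, $Q(Z_b,\varphi)=\mathcal S'(U)[\varphi]$.

First take $\varphi=Z_b$ and integrate by parts again. The energy is $O(1)$ in $\frac13<r<\frac23$ and $O(\Lambda)$ inside, so
\begin{align*}
Q(Z_b)&=2\omega'\!\int X\cdot\nabla(x\cdot X)\,\mathcal JU+O(|b|^2)\\
&=(2\pi+o(1))\Lambda|b|^2.
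\end{align*}

Now take a general $\varphi$. Outside the core, the variation of the first integrand is at most $C|\mathsf M||\nabla U|(|\nabla w|+|\alpha|/\varepsilon)$, because the undifferentiated $\beta$ cancels by the symmetry of $\mathsf M$. The first and third integrals therefore contribute $O(|b|\|\varphi\|_*)$.

The second term equals $\omega'\int\nabla^\perp(x\cdot X)\cdot\mathbf j(u)$. Outside the core, the variation of $\mathbf j$ is
\[
\nabla\beta+(|U|^2-1)\nabla\beta+2\alpha\,\mathbf j(U).
\]
Extend $\beta$ into the core with comparable Dirichlet integral. The pure gradient then integrates to zero, and the rest, including the core, contributes $O(\varepsilon\Lambda^{3/2}|b|\|\varphi\|_*)$. Thus $|Q(Z_b,\varphi)|\le C|b|\|\varphi\|_*$.

Any perturbation can be written as $Z_b+i\tau U+\varphi$, with $\tau$ real and $\varphi$ orthogonal as in Step 4. Since $iU$ lies in the kernel of $Q$,
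\[
Q\ge\pi\Lambda|b|^2-C|b|\|\varphi\|_*+c\|\varphi\|_*^2.
\]
For small $\varepsilon$, therefore, $Q$ is again positive except on $\mathbb RiU$.

\emph{Step 6: conclusion.} By rotation invariance, $\partial_\theta U$ lies in the kernel of $Q$. Hence $\partial_\theta U=imU$, and Step 3 gives $m=d\in\{0,1\}$. This proves Eq.~(\ref{gap}).

The same argument with $s=\kappa'=0$ shows that $G_p$ vanishes only at $e^{i\phi}u_0$ and $e^{i\phi}u_1$, and that its Hessian there is positive transverse to the phase. At fixed $R$, minimizing sequences are compact in $H^1$, and $G_p$ grows at least quadratically in the $H^1$ norm. The distance bound follows, uniformly over the compact range of $p$. $\square$

\end{document}
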